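# Geodesics of prescribed growth on SL(n) with the Hilbert–Schmidt metric

Claude

*Autonomous unpublished manuscript*

**Abstract.** Up to bounded factors, every Lipschitz function $f\ge1$ on $\mathbb R$ is the norm of a geodesic of $\mathsf{SL}(3)$. The same holds on $\mathsf{SL}(n)$ for every $n\ge3$ if $f^{-p}$ is integrable for some $p<2$. Hence in every dimension $n\ge 3$ there are escaping geodesics with unbounded acceleration, which answers a question of Rosevear, Sottile and Wong. On $\mathsf{SL}(3)$ we also obtain oscillatory geodesics and positive topological entropy. Explicit closed geodesics disprove both conjectures of those authors.

## 1. Known results and new results

Give $\mathsf{SL}(n)=\mathsf{SL}(n,\mathbb R)$ the metric induced by $|A|^2=\operatorname{tr}AA^T$. Its geodesics solve
$$A''=\lambda A^{-T},\qquad \lambda=\frac{\operatorname{tr}\big((A^{-1}A')^2\big)}{|A^{-1}|^2},$$
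and exist for all time. At unit speed, $|\lambda|\le1$. They describe affine motions of an incompressible fluid surrounded by vacuum, with pressure proportional to $\lambda$ [S]. For $n=3$ this is the classical liquid ellipsoid without gravity; see also [L].

The best previous results that I know of are the following.

* For $n=2$, Roberts, Shkoller and Sideris [RSS] classified all geodesics. The unbounded ones are asymptotic to lines.
* Eventually positive pressure forces linear growth of $|A|$. This is due to Sideris [S] for $n=3$ and to Rosevear, Sottile and Wong [RSW] in general. All the unbounded families analysed in those papers grow linearly.
* For even $n$, [RSW] found bounded geodesics: the rotating solutions $Be^{tC}$, and a block-diagonal family (their Theorem 5.6). They gave numerical evidence of chaos.
* For $n=3$ and zero momenta, Ziglin [Z] proved that there is no additional meromorphic first integral.

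The paper [RSW] ends with three problems. Conjecture 6.1 says that there are no bounded geodesics for odd $n$. Conjecture 6.2 says that geodesics of constant norm have the form $Be^{tC}$. Question 6.3 asks whether an unbounded geodesic can fail to satisfy $A''\to0$. We settle all three.

Write $a\asymp b$ if $a/b$ lies between two positive constants.

**Theorem 1.** *Let $n\ge3$ and let $f:\mathbb R\to[1,\infty)$ be Lipschitz. Suppose that $3\mid n$, or that $\int_{\mathbb R} f^{-p}\,dt<\infty$ for some $p<2$. Then $\mathsf{SL}(n)$ has a unit-speed geodesic with $|A(t)|\asymp f(t)$ on all of $\mathbb R$.*

The norm of any geodesic is Lipschitz and at least $\sqrt n$. So for $3\mid n$, Theorem 1 determines all possible growth profiles. I do not know whether the integrability hypothesis can be dropped for other $n$.

**Corollary 2.**

(a) *For every $n\ge3$ and $\frac12<\beta<1$ there is a geodesic with $|A(t)|\asymp(1+|t|)^\beta$. It satisfies $\limsup|A''(t)|=\infty$ both as $t\to+\infty$ and as $t\to-\infty$.*

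(b) *If $3\mid n$, there are geodesics that escape arbitrarily slowly, and geodesics with $\liminf_{t\to\infty}|A|<\infty=\limsup_{t\to\infty}|A|$. The geodesic flow has a compact invariant set of positive topological entropy.*

By [RSS], the restriction $n\ge3$ in (a) is sharp.

**Theorem 3.** *For every $n\ge3$, $\mathsf{SL}(n)$ has a nonconstant closed geodesic with constant singular values that is not of the form $Be^{tC}$.*

The boundedness theorem of [RSW] also extends from diagonal complex matrices to full ones.

**Proposition 4.** *Identify $\mathbb R^{2m}$ with $\mathbb C^m$. A geodesic of $\mathsf{SL}(2m)$ is bounded if $A(0)$ and $A'(0)$ are complex linear and the Hermitian matrix $H=i(A^*A'-A'^*A)$ is definite at $t=0$.*

**Method.** We prove Theorem 1 using symmetric matrices with one negative eigenvalue. At large scale, the $n-1$ positive eigenvalues move like free particles. A particle that reaches $0$ can be captured in a fast rotation with the negative eigenvalue. While captured it pulls the other particles inward, and it can be released at a chosen time. Section 3 shows that this model is controllable, and Sections 4–6 show that true geodesics shadow it.

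The scheme is in the spirit of Bolotin's shadowing of collision chains [B]. It uses the classical ideas of Ważewski shooting and invariant cones, but no shadowing theorem is quoted.

## 2. Bounded geodesics

*Proof of Theorem 3.* Consider solutions of $X''X^T=-\mathrm{Id}$ with constant determinant. This class is closed under direct sums and contains the unit-rate rotation of the plane. Each member becomes a geodesic after multiplication by a scalar and, if necessary, a reflection.

If that geodesic equals $Be^{tC}$, then $X^{-1}X''=-(X^TX)^{-1}$ is constant. It therefore suffices to find periodic members of sizes 3 and 4, with periods in $2\pi\mathbb Z$, constant singular values and nonconstant $X^TX$.

For size 3, let $a^2+b^2=1$, $u=(\cos at,\sin at)^T$ and $v=(\cos bt,\sin bt)^T$. Let $u_\perp,v_\perp$ be their rotations through $\pi/2$. Put
$$X=\begin{pmatrix}uv^T&u_\perp/a\\ v_\perp^T/b&2\end{pmatrix},\qquad\text{so that}\qquad X''=\begin{pmatrix}-uv^T+2ab\,u_\perp v_\perp^T&-a\,u_\perp\\ -b\,v_\perp^T&0\end{pmatrix}.$$
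Multiplication gives $X''X^T=-\mathrm{Id}$. The matrix $X(t)$ is obtained from $X(0)$ by left and right rotations. The upper right block of $X^TX$ is $2v_\perp/b$, which is not constant. Take $(a,b)=(3/5,4/5)$.

For size 4, use the complex matrix
$$X=\frac1{\sqrt2}\begin{pmatrix}e^{3it}/3&e^{6it}/6\\-e^{-it}&e^{2it}/2\end{pmatrix}=\operatorname{diag}(e^{3it},e^{-it})\,X(0)\operatorname{diag}(1,e^{3it}).$$
Here $X''X^*=-\mathrm{Id}$ and $(X^*X)_{12}=-\frac29e^{3it}$. ∎

The shapes in the $3\times3$ example have a classical origin. They lie on the boundary curve $D=0$ of the region of self-gravitating Riemann ellipsoids of type II; see [FL] and [MPY, §3].

*Proof of Proposition 4.* The geodesic equation preserves complex linearity and conserves $H$. For a unit vector $z$,
$$|\langle Hz,z\rangle|\le2|A'|\,|Az|.$$
So the least singular value of $A$ is bounded below. Since $\det A=1$, the matrix $A$ is bounded. ∎

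After a constant rotation and a choice of orientation in each block, Theorem 5.6 of [RSW] is the case in which $A(0)$ and $A'(0)$ are complex diagonal.

## 3. A controllable particle model

Fix $n\ge3$. For $1\le j\le n-2$, let $\Omega_j$ be the manifold of unordered sets of $j$ distinct pairs $(x_i,v_i)$ with
$$x_i>0,\qquad E:=1-\sum v_i^2>0.$$
We allow two kinds of move.

* **Flow.** For a nonnegative time, follow
$$x_i'=v_i,\qquad v_i'=-\frac{E}{(n-j)x_i}.$$
Along a flow line, $E=c\,(\prod x_i)^\alpha$, where $\alpha=2/(n-j)\le1$ and $c$ is a constant. We call $c$ the *strength*.
* **Exchange.** Add a particle at $(0,\sqrt E)$. Move all particles at constant velocity until an old particle first reaches $0$, and delete it. This move is allowed if exactly one old particle reaches $0$ first.

Both moves are continuous on open domains. They commute with the dilations $\delta_\rho(x,v)=(\rho x,v)$.

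Write $p\rightsquigarrow q$ if $q$ is in the closure of the set of states reachable from $p$ by finitely many moves. By continuity of the moves, this relation is transitive.

**Lemma 5.** *For each $j$ there are an open dilation-invariant set $U\subset\Omega_j$ and a point $p_*\in U$ such that $p\rightsquigarrow p_*$ for all $p\in U$.*

*Proof.* Let $j=1$. Along a flow line, $v$ decreases towards $-1$. An exchange at $v=-u<0$ produces the velocity $\sqrt{1-u^2}$ and multiplies the strength by
$$\big(u/\sqrt{1-u^2}\big)^{2+\alpha}.$$
After one exchange the velocity is positive, so every $u\in(0,1)$ is available for a second one. We can thus obtain any strength and then flow to $v=0$. Take $U=\Omega_1$ and $p_*=(1,0)$.

Now let $j\ge2$. We show that $\Omega_j$ can imitate $\Omega_{j-1}$.

*Bounces.* Near the wall $x_j=0$, with $v_j\ne0$, use $x_j$ as the independent variable. We have
$$v_j=\pm\Big(1-\sum_{i<j}v_i^2-c\,(\textstyle\prod x_i)^\alpha\Big)^{1/2}.$$
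The equations for the other particles are continuous in $x_j\ge0$, and smooth in the remaining variables and in $c\ge0$. So existence, uniqueness and continuous dependence hold up to the wall.

Consequently, for $q\in\Omega_{j-1}$ and $c>0$, exactly one flow line of strength $c$ leaves the wall from $q$ together with the particle $(0,\sqrt{E(q)})$. Let $\mathrm{Out}(q)\subset\Omega_j$ be the union of these lines. Let $\mathrm{In}(q)$ be the union of the lines that end with a single particle at the wall and the others in state $q$.

If the line of strength $c$ in $\mathrm{Out}(q)$ lies in $\mathrm{In}(q')$, write $q'=B_c(q)$. As $c\to0$, $B_c(q)$ tends to the exchange of $q$ whenever that exchange is allowed.

*Changing the strength.* We claim that
$$p\in \mathrm{In}(q),\quad \tilde p\in\mathrm{Out}(q)\quad\Longrightarrow\quad p\rightsquigarrow\tilde p.\tag{1}$$
Let $c,\tilde c$ be the two strengths. Put $u=\sqrt{E(q)}$, and let $P$ be the product of the positions in $q$.

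Flow from $p$ until the falling particle is at a small height $a$, and exchange. As $a\to0$, the new particle has velocity $s\sim(cP^\alpha a^\alpha)^{1/2}$ and position $y\sim as/u$. Thus
$$c\sim s^{2+\alpha}/(Puy)^\alpha .$$

Now $E\sim u^2$, so this particle has downward acceleration $\asymp1/y$. Flow until its velocity is $-\tilde s$, where $\tilde s=(\tilde c/c)^{1/(2+\alpha)}s$. This takes time $O(sy)$ and changes $y$ by a factor $1+O(s^2)$.

Exchange again. This takes time $\sim y/\tilde s=O(a)$. The new particle has position $\sim uy/\tilde s\to0$ and velocity $\sim u$. The other particles tend to $q$, and the strength is
$$\sim\tilde s^{2+\alpha}/(Puy)^\alpha\to\tilde c.$$
Continuous dependence at the wall proves (1).

*Imitating the flow.* Fix $q$ and let $c\to\infty$. Since $\alpha\le1$, the added particle has downward acceleration at least a constant times $c$. It returns to the wall after a time $\tau=O(1/c)$. Integration by parts gives
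$$\int_0^\tau v_j^2\,dt=\int_0^\tau \frac{E}{n-j}\,dt.$$
Also $v_j^2+E=E(q)+O(\tau)$. Hence
$$\int_0^\tau \frac{E}{n-j}\,dt=\frac{\tau E(q)}{n-j+1}+O(\tau^2).$$
It follows that
$$B_c(q)=q+\tau\mathcal V(q)+O(\tau^2),\tag{2}$$
where $\mathcal V$ is the vector field of the flow on $\Omega_{j-1}$.

*The induction step.* Fix $p\in\mathrm{In}(q)$. Let $Q\subset\Omega_{j-1}$ be the set of $q'$ such that $p\rightsquigarrow\tilde p$ for all $\tilde p\in\mathrm{Out}(q')$. This set is closed. By (1), it contains $q$ and is invariant under every $B_c$. Letting $c\to0$ shows that it is invariant under exchanges.

Nagumo's theorem [N] says that a closed set $Q$ is forward invariant under a locally Lipschitz field $\mathcal V$ if
$$\liminf_{\tau\downarrow0}\tau^{-1}\operatorname{dist}(q'+\tau\mathcal V(q'),Q)=0\qquad\text{for all }q'\in Q.$$
This condition holds by (2). So $Q$ contains every $q'$ with $q\rightsquigarrow q'$.

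Let $U_0$ and $q_*$ be given by the lemma for $j-1$. The set $U=\bigcup_{q\in U_0}\mathrm{In}(q)$ is open and dilation invariant. For large $c$, (2) gives $B_c(q_*)\in U_0$. Any point $p_*$ on that bounce lies in $U\cap\mathrm{Out}(q_*)$ and has the required property. ∎

A *regular state* is a configuration $w=(x,v)$ of $n-1$ particles with distinct positive positions and $|v|=1$, such that under free motion exactly one particle reaches $0$ first. We call that particle its *collider*.

A *step* from a regular state $w$ to a regular state $w^+$ has three stages, with $0<T_1<T_2<T_3$.

1. The particles move freely until the collider reaches $0$ at time $T_1$.
2. The collider stays at $0$ until time $T_2$, while the others follow the flow on $\Omega_{n-2}$, namely $x_i''=-E/(2x_i)$.
3. The collider is released with velocity $\sqrt E$. All particles move freely, without reaching $0$, and arrive at $w^+$ at time $T_3$.

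We relabel particles when convenient.

**Proposition 6.** *There is a regular state $w_*$ with the following property. For every regular $w$ near $w_*$ and every $\rho>0$, nonempty finite chains of steps lead from $w$ into any neighbourhood of $\delta_\rho w_*$.*

*Proof.* Take $U$ and $p_*$ from Lemma 5 with $j=n-2$. By dilation invariance, $p\rightsquigarrow\delta_\rho p_*$ for all $p\in U$ and $\rho>0$.

In particular, some sequence of moves leads from $p_*$ to a point of $U$ with a different strength. That sequence contains an exchange. During an exchange the particles follow distinct lines, so their positions are distinct at all but finitely many times. Let $w_*$ be a regular state occurring during the first exchange.

From any $w$ near $w_*$, the remaining moves still lead into $U$. From there we can approach $\delta_\rho p_*$, and then $\delta_\rho w_*$. Insert a short flow between any two consecutive exchanges, and cut each exchange at a regular state. This gives a chain of steps. ∎

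## 4. Symmetric geodesics at large scale

For small $\eta>0$, an *$\eta$-solution* is a curve $S(t)$ of symmetric $n\times n$ matrices with exactly one negative eigenvalue, such that
$$S''=\lambda S^{-1},\qquad \det S=-\eta^n,\qquad |S'|=1,\qquad [S,S']=\eta L.$$
The antisymmetric matrix $L$ is automatically constant. We require that it have rank 2 and that $\sum_{a<b}L_{ab}^2=1$. Then
$$A(t)=\operatorname{diag}(-1,1,\dots,1)\,\eta^{-1}S(\eta t)\tag{3}$$
is a unit-speed geodesic, and $|\lambda|\le1$. We call $1/\eta$ the *scale*. The curve $\rho^{-1}S(\rho t)$ is an $(\eta/\rho)$-solution with the same $L$ and the same $A$.

**Coordinates.** When $S$ has simple spectrum, choose an orthonormal eigenbasis $e_1,\dots,e_n$, with $e_n$ belonging to the negative eigenvalue. For $i<n$, let $x_i$ be the eigenvalues and let $v_i=\langle S'e_i,e_i\rangle$. Put $w=(x,v)$. Let $\Lambda$ be the matrix of $L$ in this basis, and put
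$$\mathfrak m(\Lambda)=\min_{i<l<n}|\Lambda_{il}|.$$

Each off-diagonal entry $S'_{ab}$ is $\eta\Lambda_{ab}$ divided by a difference of eigenvalues. The determinant constraint fixes the last eigenvalue and its velocity. So $(w,\Lambda)$ determines the solution up to orthogonal conjugation. Apart from the conditions on $L$, the only constraint is unit speed, which has the form $|v|^2=1+O(\eta^2)$.

**Block equations.** Suppose the spectrum splits into two groups separated by a fixed gap. Use Kato's parallel frame [K]. This is an orthogonal matrix $O(t)$ such that $Z=O^TSO=X\oplus Y$ is block diagonal and $\Gamma=O^TO'$ is block off-diagonal. While working in this frame, we write $\Lambda=O^TLO$.

Put $B=[\Gamma,Z]$. Then
$$O^TS'O=Z'+B,\qquad [Z,Z']+[Z,B]=\eta\Lambda.$$
The map $[Z,\cdot]$ is invertible on off-diagonal blocks. Hence $B$ and $\Gamma$ are $\eta$ times smooth functions of $(Z,\Lambda)$.

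The block-diagonal part of $O^TS''O$ is $Z''+[\Gamma,B]$, and $\Lambda'=[\Lambda,\Gamma]$. Therefore
$$Z''=\lambda Z^{-1}+\eta^2F(Z,\Lambda),\qquad \Lambda'=\eta G(Z,\Lambda),\qquad |Z'|^2=1+O(\eta^2).\tag{4}$$
The functions $F$ and $G$ are smooth wherever the two spectra are disjoint, even if $Z$ is singular.

**Lemma 7 (free flight).** *Restrict $w$ to a compact set on which all $x_i+tv_i$ are positive for $0\le t\le T$, and distinct for $t=0$ and $t=T$. Then the time-$T$ map is*
$$(x,v,\Lambda)\mapsto(x+Tv,v,\Lambda)+O(\eta)\quad\text{in }C^1.$$

*Proof.* Take $Y=-z$, where $z=\eta^n/\det X$. Its equation gives $\lambda=z(z''+\eta^2F_Y)$. Express $z''$ using the equation for $X$ and solve for $\lambda$. The result is $\eta^2$ times a smooth function of $(X,X',\Lambda,\eta)$.

So the system for $(X,X',\Lambda)$ is smooth up to $\eta=0$, where it becomes $X''=0$, $\Lambda'=0$. The initial data are smooth in $(w,\Lambda,\eta)$, and $X,X'$ are diagonal at $\eta=0$. Smooth dependence proves the claim. ∎

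Fix $0<\gamma<\frac12$. Let $W\subset\mathbb R^{2n-2}$ be a small neighbourhood of a regular state with collider $j$. An *$M$-arc of width $b$ in $W$* is a smooth family $(w(s),\Lambda(s))$, $|s|\le b$, of coordinates of $\eta$-solutions, such that
$$w(s)\in W,\qquad \Lambda_{jn}(s)=s,\qquad |\partial_s(w,\Lambda)|\le M.$$

**Proposition 8 (shadowing one step).** *Fix $m_0>0$, a step from $w$ to $w^+$, and a small neighbourhood $W^+$ of $w^+$. There are a neighbourhood $W$ of $w$ and a constant $C$ such that the following holds for every $M$ and all $\eta<\eta_0(M)$.*

*Every $M$-arc of width $\eta^\gamma$ in $W$ with $\mathfrak m\ge m_0$ has a subarc whose image at time $T_3$ is, after reparametrisation, a $C$-arc of width $2\eta^\gamma$ in $W^+$. The solutions in this subarc satisfy $C^{-1}\le|S|\le C$ on $[0,T_3]$. Their initial and final matrices $\Lambda^0,\Lambda^+$ satisfy*
$$\mathfrak m(\Lambda^+)\ge\mathfrak m(\Lambda^0)-C\eta^{2\gamma},\qquad |\Lambda^+_{in}|\le C\eta^\gamma\quad(i<n).\tag{5}$$

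The independence of $W$ and $C$ from $M$ is what will allow iteration.

## 5. Proof of Proposition 8

Let $j$ be the collider of $w$, and $j'\ne j$ that of $w^+$. Constants are independent of $\eta$ and $s$. They are also independent of $M$ unless they carry the subscript $M$. Put $\varepsilon_0=\eta^{n/2}$. Since $n\ge3$,
$$\varepsilon_0=o(\eta^{1+\gamma}).$$

### 5.1. Convexity near the collision

Let $x^\sigma(t)$ be the model motion of the particles $i\ne j$ when $j$ is released at time $\sigma$. Choose $c_0,d_0>0$ such that
$$x_i^\sigma\ge2c_0,\qquad 1-|(x^\sigma)'|^2\ge2c_0$$
for $T_1\le\sigma\le T_2+d_0$ and $T_1-d_0\le t\le\sigma+d_0$.

Fix a small $d>0$ such that the positions in the step are distinct at both times
$$t_-=T_1-d,\qquad t_+=T_2+d.$$
The constants in (6)–(13) below do not depend on $d$, and we take $d$ small in terms of them.

Use Lemma 7 until time $t_-$. Then use (4), starting from the eigenbasis, with $Y$ the $2\times2$ block on the indices $j,n$.

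Put $h=\operatorname{tr}Y/\sqrt2$. Let $\xi$ be the traceless part of $Y$, with polar coordinates $r=|\xi|$ and $\varphi$. The eigenvalues of $Y$ are $(h\pm r)/\sqrt2$, and its eigenvectors are the two frame vectors rotated through $\theta=\varphi/2$. The determinant constraint becomes
$$r^2-h^2=\varepsilon^2,\qquad \varepsilon(X)^2=2\eta^n/\det X.$$

Let $t_*$ be the first time after $t_-$ at which one of the following occurs:

* $t=t_+$, or $|h|=2d$;
* the least eigenvalue of $X$ equals $c_0$, or $|Y'|^2=c_0$.

Section 5.2 excludes the second alternative. On $[t_-,t_*]$ we have $\varepsilon\asymp\varepsilon_0$, and $(\varepsilon^2)''=O(\varepsilon_0^2)$ because $X''$ is bounded. With $\kappa=2\lambda/\varepsilon^2$, equation (4) gives
$$h''=-\kappa h+O(\eta^2),\qquad \xi''=\kappa\xi+O(\eta^2).$$
The angular momentum $I=r^2\varphi'=[Y,Y']_{jn}$ therefore satisfies
$$I=\eta\Lambda_{jn},\qquad |I|\le r,\qquad I'=O(\eta^2r).\tag{6}$$

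Differentiating the constraint twice gives
$$(r^2+h^2)\kappa=h'^2-|\xi'|^2+O(\eta^2).\tag{7}$$
Consequently
$$\tfrac12(h^2)''=\frac{r^2h'^2+h^2|\xi'|^2}{r^2+h^2}+O(\eta^2)\ \ge\ c>0\qquad\text{wherever }|h|\ge\varepsilon_0.\tag{8}$$

By (8), the set $\{|h|\le2\varepsilon_0\}$ is an interval $[t_1,t_2]$ or is empty. If it is empty, let $t_1=t_2$ be the minimum point of $|h|$. In either case, (8) gives
$$|h(t)|\ge c\operatorname{dist}(t,[t_1,t_2]).\tag{9}$$
When the set is nonempty, (9) and $|h'|\le1$ give
$$r(t)\asymp\varepsilon_0+\operatorname{dist}(t,[t_1,t_2]).\tag{10}$$

### 5.2. Convergence to the model

Take any sequence of solutions with $\eta\to0$ and initial states tending to $w$. Lemma 7, applied up to times just before $T_1$, and (9) show that $t_1\to T_1$. Pass to a subsequence along which $t_2\to\sigma$ and $X$ converges in $C^1$.

Away from $[T_1,\sigma]$, the radius $r$ is bounded below. There (7) gives $\lambda\to0$. On $(T_1,\sigma)$ we have $Y\to0$ and
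$$\tfrac12(|Y|^2)''=|Y'|^2+2\lambda+O(\eta^2).$$
The left side tends to zero in distributions. Since $\lambda$ is bounded, it converges weak-* on this interval to the limit of $-(1-|X'|^2)/2$.

By (4) and uniqueness, the limit of $X$ is $\operatorname{diag}x^\sigma$. Also $t_*\le t_2+Cd$ by (9), and $Cd<d_0$. So for small $W$ and $\eta$, the second alternative in the definition of $t_*$ cannot occur.

Let $0<\delta<d/2$, and suppose that
$$T_2\le t_2\le T_2+\delta,\qquad h(t_2)>0.\tag{$*$}$$
Then $t_*=t_+$, because $h\le2\varepsilon_0+d$ after $t_2$.

In the limit above, at times after $\sigma$ we have $r'-h'\to0$ and $I/r\to0$. Since $|Y'|^2=h'^2+r'^2+I^2/r^2$, the velocity of the positive eigenvalue of $Y$ tends to $\sqrt E$. Thus the solution converges to the model motion with release time $\sigma$.

Use Lemma 7 again on $[t_+,T_3]$. We can now fix $\delta$, and then $W$, so that for small $\eta$ every solution satisfying $(*)$ ends in $W^+$ and has $|S|\asymp1$ throughout.

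### 5.3. Shooting for the release time

We first show that, along one solution, $I$ has the same nonzero sign at all critical points of $h$.

At such a point $r'=O(\varepsilon_0)$, so $|Y'|^2\ge c_0$ gives $|I|\ge cr\ge c\varepsilon_0$. Between two critical points, (8) forces $|h|<\varepsilon_0$. By (6), $I$ changes there by only $O(\eta^2\varepsilon_0)$. So its sign does not change.

Call a parameter $s$ *outgoing* if $h>2\varepsilon_0$ and $h'>0$ at some time before $\min(t_*,T_2+2\delta)$. This is an open condition. For outgoing $s$, (8) shows that these two inequalities hold exactly at the times after $t_2$.

Suppose that outgoing parameters $s_i$ tend to $s$, and that $t_2(s_i)\to t<T_2+2\delta$. Since $|h|\le d$ on $[t_-,t_2(s_i)]$, we have $t<t_*(s)$. The limit solution has $h(t)\ge2\varepsilon_0$ and $h'(t)\ge0$. By (8), $s$ is outgoing and $t_2(s)\le t$. Equality holds, because strict inequalities persist under perturbation.

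Thus $t_2$ is continuous on the outgoing set, and it tends to $T_2+2\delta$ at any non-outgoing limit point.

At the two ends $s=\pm\eta^\gamma$ of the arc, (4) and (6) give
$$I=\eta\big(\pm\eta^\gamma+O(\eta)\big)$$
throughout. So $r\ge|I|\gg\varepsilon_0$, and $h$ stays above $2\varepsilon_0$. Both ends are therefore outgoing, with $t_2=t_1$ close to $T_1$.

Every outgoing solution has a critical point of $h$, since $h'(t_-)<0$. The sign of $I$ at these points is locally constant in $s$, because limits of critical points are critical points. This sign differs at the two ends, so not every $s$ is outgoing.

Apply the intermediate value theorem on the component of the outgoing set containing $-\eta^\gamma$. We obtain a closed interval $\Sigma$ of parameters on which $(*)$ holds and $t_2$ takes both values $T_2$ and $T_2+\delta$.

From now on, $s\in\Sigma$. Since $t_2-t_1$ is bounded below, (8) forces $|h|<\varepsilon_0$ somewhere in $[t_1,t_2]$. Integrating (8) over the last passage from $h=\varepsilon_0$ to $h=2\varepsilon_0$ gives $h'(t_2)\ge c$. In particular, $t_2$ is smooth in $s$.

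### 5.4. The linearised equation

The curve $Z$ lies on the hypersurface
$$\mathcal N:\quad r=\sqrt{h^2+\varepsilon(X)^2}$$
in the Euclidean space of symmetric block-diagonal matrices. Write $D$ for its covariant derivative and $\top$ for tangential projection. Put $V=Z'$ and $J=\partial_sZ$. By (4), $D_tV=\eta^2F^\top$.

Let $\mu=dh-h\,d\log\varepsilon$. The Hessian of the defining function $\sqrt{h^2+\varepsilon^2}-r$, at points of $\mathcal N$, is
$$\frac{\varepsilon^2}{r^3}\mu^2+\frac\varepsilon r\operatorname{Hess}\varepsilon-r\,d\varphi^2.$$
Its gradient has norm $\asymp1$, and so does the restriction of $\mu$ to the tangent space.

Let $e_\varphi$ be the unit angular vector, and let $e_\mu$ be the unit tangent vector dual to $\mu$. These are orthogonal. The second fundamental form is
$$\mathrm{II}=a_1\,e_\mu\otimes e_\mu-a_2\,e_\varphi\otimes e_\varphi+O(\varepsilon^2/r),\qquad a_1\asymp\varepsilon^2/r^3,\quad a_2\asymp1/r.\tag{11}$$

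Let $V_\mu,V_\varphi$ be the components of $V$ along these two vectors. We have $\mu(V)=h'+O(r)$ and $c_0\le|Y'|^2\le2h'^2+V_\varphi^2+o(1)$. Since $d$ is small, $V_\mu^2+V_\varphi^2\asymp1$. Define
$$N=\frac{V_\mu e_\varphi-V_\varphi e_\mu}{(V_\mu^2+V_\varphi^2)^{1/2}},\qquad k=a_1a_2(V_\mu^2+V_\varphi^2)\asymp\frac{\varepsilon_0^2}{r^4}.$$

The Gauss equation and (11) give
$$R(J,V)V=-k\langle J,N\rangle N+O(|J|).$$
Also $D_s(F^\top)=O(|J|/r+|\partial_s\Lambda|)$. With $g=1+\eta^2/r$, it follows that
$$D_t^2J=k\langle J,N\rangle N+O(g)\big(|J|+|\partial_s\Lambda|\big).$$

We claim that $|D_tN|\le C$. On $\mathcal N$,
$$dr=(h/r)\mu+r\,d\log\varepsilon,$$
so $\nabla r=a_0e_\mu+O(r)$ with $a_0=O(1)$. Hence $D_te_\varphi=-(V_\varphi/r)\nabla r$ lies within $O(1)$ of the plane spanned by $e_\mu$ and $e_\varphi$.

The same is true of $D_te_\mu$. Indeed, the ambient vector dual to $\mu$ has bounded derivative, and differentiating its tangential projection adds only a bounded multiple of $\mathrm{II}(V,\cdot)$, which (11) describes. So the orthogonal projection onto this plane has bounded covariant derivative. The projection of $V$ onto the plane then has bounded derivative and length $\asymp1$. Since $N$ is its unit normal in the plane, the claim follows.

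Put
$$\nu=\langle J,N\rangle,\qquad u=\langle D_tJ,N\rangle,\qquad q=|J-\nu N|+|D_tJ-uN|+|\partial_s\Lambda|.$$
Using $D_tN\perp N$, we obtain
$$\begin{aligned}\nu'&=u+O(q),\\ u'&=k\nu+O\big(g(|\nu|+q)\big),\\ |q'|&\le C|u|+Cg(|\nu|+q)\quad\text{a.e.}\end{aligned}\tag{12}$$

Finally, $re_\varphi$ is a Killing field of $\mathcal N$, and $I=\langle V,re_\varphi\rangle$. Therefore
$$\partial_sI=\langle D_tJ,re_\varphi\rangle-\langle J,D_t(re_\varphi)\rangle.$$
Here $D_t(re_\varphi)=a_0(V_\mu e_\varphi-V_\varphi e_\mu)+O(r)$. Thus
$$|\partial_sI|\le C\big(|\nu|+r|u|+rq\big).\tag{13}$$

### 5.5. Growth of the variation

By (10), on each of $[t_-,t_1]$ and $[t_2,t_+]$ we have
$$\int g\,dt\le C,\qquad \int kr\,dt\le C,\qquad \int k\,dt\asymp1/\varepsilon_0.$$

**Before $t_1$.** At $t_-$, the quantities $\nu,u,q$ are $O_M(1)$. Integrate (12), and use $t-\tau\le Cr(\tau)$ for $\tau\le t\le t_1$. This gives
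$$(|\nu|+q)(t)\le C_M+C\int_{t_-}^t(kr+g)(|\nu|+q)\,d\tau.$$
By Gronwall's inequality, $|\nu|+q=O_M(1)$. With $P(t)=\int_{t_-}^tk\nu\,d\tau$, both $u$ and $\nu'$ equal $P+O_M(1)$.

Let $\psi''=k\psi$, with $\psi(t_-)=1$ and $\psi'(t_-)=0$. The same Gronwall argument gives $1\le\psi\le C$. Moreover $\psi'\ge0$ and $\psi'(t_1)\asymp1/\varepsilon_0$. Since
$$(P\psi-\nu\psi')'=(P-\nu')\psi'=O_M(\psi'),$$
we obtain
$$u=\nu\psi'/\psi+O_M(1).$$

By Lemma 7 and (4), $\partial_s\Lambda_{jn}=1+O_M(\eta)$ on this interval. So (13) at $t_1$ gives $\eta/2\le C|\nu|+O_M(\varepsilon_0)$. Since $\varepsilon_0=o(\eta)$, we conclude that at $t_1$,
$$|\nu|\ge c\eta,\qquad a:=\varepsilon_0u/\nu\asymp1,\qquad b:=q/|\nu|\le C_M/\eta.$$

**Between $t_1$ and $t_2$.** Here $\varepsilon_0^2k\asymp1$ and $\varepsilon_0g=o(1)$. As long as $a\asymp1$ and $b\le C_M/\eta$, we have $\varepsilon_0b=o(1)$, and (12) gives
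$$\begin{aligned}\varepsilon_0(\log|\nu|)'&=a+o(1),\\ \varepsilon_0a'&=\varepsilon_0^2k-a^2+o(1),\\ \varepsilon_0b'&\le C-(a-o(1))b.\end{aligned}$$
So $\nu$ does not vanish, $a$ stays in a fixed compact subinterval of $(0,\infty)$, and the bound on $b$ persists. Furthermore,
$$b(t_2)\le C+C_M\eta^{-1}e^{-c(t_2-t_1)/\varepsilon_0}\le 2C$$
for small $\eta$. The dependence on $M$ has now disappeared.

**After $t_2$.** Multiply the variation $(J,\partial_s\Lambda)$ by a nonzero constant so that $\nu(t_2)=\varepsilon_0$. Then $u(t_2)\asymp1$ and $q(t_2)=O(\varepsilon_0)$.

Let $u^*(t)=\sup_{[t_2,t]}|u|$. From (12) and (10),
$$|\nu|+q\le Cru^*,\qquad u^*(t)\le C+C\int_{t_2}^t(k+g)ru^*\,d\tau.$$
Hence $|u|\le C$ and $|\nu|+q\le Cr$.

While $\nu>0$, we have $u'\ge-Cgr$ and $\nu'\ge u-Cr$. Since $d$ is small, $\nu'\ge c$ throughout. So $\nu(t_+)\asymp d$. Equation (4) also gives $\partial_s\Lambda=O(\eta)$ on this interval.

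From here on, constants may depend on $d$. At $t_+$ we have $V_\varphi=I/r=o(1)$. Thus $N=\pm e_\varphi+o(1)$, and
$$|\partial_s\varphi|=|\langle J,e_\varphi\rangle|/r\asymp1.$$
Also $|\partial_sZ'|\le|D_tJ|+C|J|/r\le C$. Finally, $h'(t_2)\ge c$ gives $|\partial_st_2|\le C|J(t_2)|=O(\varepsilon_0)$.

Undo the normalisation. We have shown that $\theta=\varphi(t_+)/2$ is a smooth parameter on $\Sigma$, and that
$$\partial_\theta(Z,Z')(t_+)=O(1),\qquad \partial_\theta\Lambda(t_+)=O(\eta),\qquad \partial_\theta t_2=O(\varepsilon_0).\tag{14}$$
Since $t_2$ varies by $\delta$, the angle $\theta$ varies by at least $c\delta/\varepsilon_0$, which tends to infinity.

### 5.6. The new arc

By (4) and Gronwall's inequality, the off-diagonal part of $X$ stays $O(\eta)$. So at $t_+$ the eigenvectors of $X$ are within $O(\eta)$ of the frame vectors. Those of $Y$ are rotated through $\theta$. By (4) and Lemma 7, up to errors $O(\eta)$,
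$$\begin{gathered}\Lambda^+_{il}=\Lambda^0_{il},\qquad \Lambda^+_{jn}=s,\\ \Lambda^+_{ij}+\mathrm i\Lambda^+_{in}=e^{-\mathrm i\theta}\big(\Lambda^0_{ij}+\mathrm i\Lambda^0_{in}\big)\end{gathered}\tag{15}$$
for $i,l\notin\{j,n\}$.

Since $|\Lambda^0_{j'j}|\ge m_0$, the number $\Lambda^0_{j'j}+\mathrm i\Lambda^0_{j'n}$ stays in one half-plane as $s$ varies. Meanwhile $\theta$ makes many turns. Hence $s^+:=\Lambda^+_{j'n}$ takes values above $m_0/2$ and below $-m_0/2$. Choose a subinterval of $\Sigma$ on which $|s^+|\le2\eta^\gamma$ and both extreme values are attained.

On this subinterval, $|\Lambda^+_{jj'}|\ge m_0/2$. Since $\Lambda^+$ has rank 2, it satisfies the Plücker relation
$$\Lambda^+_{in}\Lambda^+_{jj'}=\Lambda^+_{ij'}\Lambda^+_{jn}-\Lambda^+_{ij}\Lambda^+_{j'n}.$$
So $\Lambda^+_{in}=O(\eta^\gamma)$ for all $i$. Taking moduli in (15) then gives
$$(\Lambda^+_{ij})^2\ge(\Lambda^0_{ij})^2-C\eta^{2\gamma}.$$
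This proves (5).

It remains to differentiate $s^+$. By Lemma 7 and (14), $s^+$ agrees with $e_{j'}^T\Lambda e_n$ at time $t_+$, up to $O(\eta)$ in $C^1$ as a function of $\theta$. Here the eigenvectors are written in the parallel frame.

We have $\partial_\theta e_n=-e_j$. The vector $\partial_\theta e_{j'}$ is bounded, and $\Lambda e_n=O(\eta^\gamma)$. With (14), this gives
$$\partial_\theta s^+=-\Lambda^+_{j'j}+O(\eta^\gamma).$$
So $|\partial_\theta s^+|\ge m_0/4$. By (14) and Lemma 7, all final coordinates have bounded derivatives with respect to $s^+$, with a bound independent of $M$. This is the required arc. ∎

## 6. Proof of Theorem 1 and Corollary 2

**A starting arc.** Take $w_*$ from Proposition 6. Let $W_*$ be a small ball around it, and put $K=\overline{W_*}\cap\{|v|=1\}$.

Let $\Lambda$ be the normalisation of the rank-2 matrix $(\det(y_a,y_b))_{a,b}$, where $y_i=(1,i)$ for $i<n$ and $y_n=(0,s')$ with $s'$ small. Take the positions of $w_*$, and multiply its velocities by a factor $1+O(\eta^2)$ to obtain unit speed.

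Reparametrise by $\Lambda_{jn}$, where $j$ is the collider of $w_*$. For every small $\eta$, this gives an $M_0$-arc of width $\eta^\gamma$ in $W_*$ with $\mathfrak m\ge2m_0$. The constants $M_0$ and $m_0\in(0,\frac12)$ do not depend on $\eta$.

**Changing the scale.** For each $(w,\rho)\in K\times[\frac12,2]$, choose a chain of steps from $w$ into $\delta_\rho W_*$. Apply Proposition 8 to its steps, choosing the neighbourhoods backwards from the last step. The same chain then works for all nearby $(w,\rho)$.

By compactness, finitely many chains suffice. Fix $M\ge M_0$ larger than twice all their constants $C$.

An $M$-arc of width $\eta^\gamma$ in $W_*$ has diameter $O(\eta^\gamma)$ and lies within $o(1)$ of $K$. By the Lebesgue number lemma, for small $\eta$ and any $\rho\in[\frac12,2]$, one of the chains applies to the whole arc. At the end of the chain we rescale by $\rho$. The final width is sufficient, since $(\eta/\rho)^\gamma\le2\eta^\gamma$.

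In terms of the geodesics (3), we have proved the following for some $R_*$.

> Take an $M$-arc of width $R^{-\gamma}$ in $W_*$ at scale $R\ge R_*$, and let $R'\in[R/2,2R]$. After a common time $\asymp R$, a subarc becomes an $M$-arc of width $R'^{-\gamma}$ in $W_*$ at scale $R'$. Meanwhile $|A|\asymp R$, and $\mathfrak m$ decreases by at most $CR^{-2\gamma}$.

This requires $\mathfrak m\ge m_0$ at the start of each step. For $n=3$ that condition persists automatically, because (5) gives
$$\mathfrak m^2=1-\Lambda_{13}^2-\Lambda_{23}^2\ge1-C\eta^{2\gamma}.$$
For other $n$ it persists as long as the total loss is at most $m_0$.

**Following a profile.** We claim that there are constants $c_*,C_*>0$ with the following property. Let $\Phi:\mathbb R\to[R_*,\infty)$ be $c_*$-Lipschitz. If $n\ne3$, assume also that $\int\Phi^{-1-2\gamma}dt\le c_*$. Then some unit-speed geodesic satisfies
$$C_*^{-1}\Phi\le|A|\le C_*\Phi\quad\text{on }\mathbb R.\tag{16}$$

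Begin at a time $\tau_0=-T$ with the starting arc at scale $R_0=\Phi(\tau_0)$. Given an arc at time $\tau_i$ and scale $R_i$, pass to the scale $R_{i+1}=\Phi(\tau_i)$. Let $\tau_{i+1}$ be the arrival time.

We have $R_1=R_0$, and inductively
$$|R_{i+1}-R_i|\le c_*(\tau_i-\tau_{i-1})\le Cc_*R_i.$$
So for small $c_*$, every ratio $R_{i+1}/R_i$ lies in $[\frac12,2]$. Moreover $\Phi\asymp R_i\asymp|A|$ on $[\tau_i,\tau_{i+1}]$, an interval of length $\asymp R_i$.

For $n\neq3$, the total loss in $\mathfrak m$ is at most
$$C\sum_iR_i^{-2\gamma}\le C'\int\Phi^{-1-2\gamma}dt\le m_0,$$
again for small $c_*$.

After finitely many stages we obtain a geodesic satisfying (16) on $[-T,T]$. Its position and velocity at time $0$ lie in a compact set independent of $T$. A subsequential limit as $T\to\infty$ proves the claim.

*Proof of Theorem 1.* If $\int f^{-p}dt<\infty$ with $p<2$, choose $\gamma<\frac12$ with $1+2\gamma\ge p$. Apply (16) to $\Phi=af+R$, with $a>0$ small and then $R$ large. The integral condition holds by dominated convergence. For $n=3$ the same choice of $\Phi$ works without any integral condition.

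If $n=3m$, take a geodesic $A$ of $\mathsf{SL}(3)$ with $|A(t)|\asymp f(\sqrt m\,t)$. The direct sum of $m$ copies of $A(t/\sqrt m)$ is the required unit-speed geodesic. ∎

*Proof of Corollary 2.* For (a), take $f=(1+|t|)^\beta$ and $1/\beta<p<2$. We have
$$\tfrac12(|A|^2)''=1+n\lambda.$$
Since the growth is sublinear, $\lambda<-1/(2n)$ along sequences of times tending to $+\infty$ and to $-\infty$. Also $|A^{-1}|\to\infty$, because $|A|\to\infty$ and $\det A=1$. Hence $|A''|=|\lambda|\,|A^{-1}|$ is unbounded in both time directions.

The first two assertions of (b) follow by choosing $f$ accordingly. For the entropy it suffices to treat $n=3$, by the direct-sum embedding above.

Fix a large $T$. Assign to each $\Phi(iT)$, $i\in\mathbb Z$, either of the values $R_*$ and $2C_*^2R_*$, and interpolate linearly. Every such $\Phi$ is $c_*$-Lipschitz. The geodesics given by (16) lie in the compact invariant set of unit tangent vectors whose geodesics satisfy $|A|\le2C_*^3R_*$ for all time.

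If two profiles differ at $iT$, the norms of their geodesics differ there by at least $C_*R_*$. So for each $m$ there are $2^m$ orbits that are pairwise $C_*R_*$-separated during $[0,mT]$. The topological entropy is at least $(\log2)/T>0$. ∎
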